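# A short proof of the Lipschitz condition for crossed product spectral triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkins, Skalski, White and Zacharias, following Bellissard, Marcolli and Reihani, proved that the crossed product of a spectral quantum metric space by a metrically equicontinuous action of $\mathbb Z$ is again a spectral quantum metric space. We prove this directly from the definition of the metric, without approximating elements of the crossed product. The main step is that a bounded, coordinatewise null sequence in $\ell^2$ is weakly null. Small changes treat $\mathbb Z^d$ without induction and amenable groups without Berezin transforms.

## 1. The theorem and earlier proofs

All C\*-algebras are unital and separable, and their representations are unital and faithful. Let $L$ be a seminorm on a dense unital \*-subalgebra of a C\*-algebra $B$, with $L(1)=0$. We call $L$ a *Lip-norm* if
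$$d_L(\varphi,\psi)=\sup\{|\varphi(x)-\psi(x)| : L(x)\le 1\}$$
is a metric inducing the weak\* topology on the state space $S(B)$. A spectral triple satisfies the *Lipschitz condition* if $x\mapsto\|[D,x]\|$ is a Lip-norm.

Let $(\mathcal A,H_A,D_A)$ be an odd spectral triple on $A\subset B(H_A)$, and put $L_A(a)=\|[D_A,a]\|$. Let a countable group $\Gamma$ act on $A$ so that
$$\alpha_g(\mathcal A)=\mathcal A\quad(g\in\Gamma),\qquad \sup_g L_A(\alpha_g(a))<\infty\quad(a\in\mathcal A).\tag{E}$$
This is metric equicontinuity in the sense of [HSWZ]. The reduced crossed product $B=A\rtimes_r\Gamma$ acts on $H=\ell^2(\Gamma,H_A)$ by
$$(a\xi)(h)=\alpha_{h^{-1}}(a)\xi(h),\qquad (u_g\xi)(h)=\xi(g^{-1}h).$$
Let $\mathcal B\subset B$ be the dense \*-algebra of finite sums $x=\sum_g x(g)u_g$ with $x(g)\in\mathcal A$. The coefficient $x(g)$ is the $(e,g^{-1})$ matrix entry of $x$.

For $\Gamma=\mathbb Z$, put $(T\xi)(n)=D_A\xi(n)$ and $(M\xi)(n)=n\xi(n)$, and let
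$$D=\begin{pmatrix}0&T-iM\\ T+iM&0\end{pmatrix},\qquad L(x)=\|[D,x\oplus x]\|.$$
Then $(\mathcal B,H\oplus H,D)$ is an even spectral triple. The routine verification is included in Proposition 3.

**Theorem 1** ([HSWZ, Theorem 2.11]; see also [BMR, Proposition 3]). *If $L_A$ is a Lip-norm, then so is $L$.*

### Earlier proofs

All the proofs I know show that the unit ball of $L$ is totally bounded modulo scalars, and then apply Rieffel's criterion [R, Theorem 1.8].

- Bellissard, Marcolli and Reihani [BMR] prove a compactness result for elements with bounded derivative and Fourier coefficients in prescribed compact sets.
- Hawkins, Skalski, White and Zacharias [HSWZ] build finite nets for elements of bounded support. They control the remainder by adapting the near-diagonal cut-down of Ozawa and Rieffel [OR].
- Kaad and Kyed [KK] use Li's theorem on compact group actions [Li, Theorem 4.1].
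- Klisse [Kl] treats virtually abelian groups using horofunction compactifications.
- Austad, Kaad and Kyed [AKK] treat amenable groups whose own spectral triple satisfies the Lipschitz condition. They use Følner sets, Berezin transforms and auxiliary operator systems.
- Latrémolière [La] treats $\mathbb Z^d$, also beyond equicontinuity, by regularizing under the dual action.

For Theorem 1, the shortest of these routes is regularization. One integrates the dual action against a kernel such as Fejér's and bounds the error uniformly on the unit ball of $L$. One then shows that the regularized ball is totally bounded modulo scalars, transfers this to the original ball, and applies Rieffel's criterion.

### What is new

The theorems below are known, and the contribution is their proof. Instead of proving compactness in $B$, we test the unit ball of $L$ against a weak\* convergent sequence of states. This reduces the problem to one about scalars.

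The proof of Theorem 1 needs no kernel, cut-down, operator-valued integral or approximation estimate in $B$. It does not apply Rieffel's criterion to $B$. Its only input from Fourier analysis is the orthonormality of the functions $e^{int}$; even their completeness is not used.

Some ingredients are shared with earlier work. The coefficient bounds (2) are in [BMR, HSWZ], Lemma 2 is from [R], and the square summability of $1/n$ also underlies the cut-down in [OR]. The bounds and the lemma are proved here.

Section 2 proves Theorem 1. Sections 3 and 4 cover the construction of the triples and the extensions of Theorem 1.

## 2. Proof of Theorem 1

The off-diagonal entries of $[D,x\oplus x]$ are $[T,x]\mp i[M,x]$. Taking their half-sum and half-difference gives
$$\|[T,x]\|\le L(x),\qquad \|[M,x]\|\le L(x).\tag{1}$$
The $(0,-n)$ matrix entries of these two commutators are $[D_A,x(n)]$ and $n\,x(n)$. Hence
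$$L_A(x(n))\le L(x)\ \text{ for all } n,\qquad \|x(n)\|\le L(x)\ \text{ for } n\ne0.\tag{2}$$

**Lemma 2.** *If $L_A$ is any Lip-norm on $\mathcal A\subset A$ and $\rho$ is a state of $A$, then*
$$K=\{a\in\mathcal A: L_A(a)\le1,\ |\rho(a)|\le1\}$$
*is totally bounded in norm.*

*Proof.* For $a\in K$, the function $\psi\mapsto\psi(a)$ is $1$-Lipschitz on the compact metric space $(S(A),d_{L_A})$ and has modulus at most $1$ at $\rho$. Apply the Arzelà–Ascoli theorem and the inequality $\|b\|\le2\sup_\psi|\psi(b)|$, valid for all $b\in A$. ∎

*Proof of Theorem 1.* Let $\varphi_k\to\varphi$ weak\* in $S(B)$, and put $\omega_k=\varphi_k-\varphi$. We claim that $d_L(\varphi_k,\varphi)\to0$. Equivalently,
$$\omega_k(x_k)\to0\quad\text{for every sequence } x_k\in\mathcal B \text{ with } L(x_k)\le1.\tag{3}$$
Subtracting a scalar from $x_k$ changes neither $L(x_k)$ nor $\omega_k(x_k)$, so we may assume $\rho(x_k(0))=0$. By (2), every coefficient $x_k(n)$ then lies in $K$. Put
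$$c_k(n)=\omega_k(x_k(n)u_n),\qquad\text{so that}\qquad \omega_k(x_k)=\sum_n c_k(n).$$

**(a)** For each fixed $n$, we have $c_k(n)\to0$. Indeed, the bounded weak\* null sequence $(\omega_k)$ tends to zero uniformly on the totally bounded set $Ku_n$.

**(b)** The vectors $v_k=(n\,c_k(n))_{n\ne0}$ have $\ell^2$-norm at most $2$. Indeed, $[M,au_n]=n\,au_n$ and $e^{itM}au_ne^{-itM}=e^{int}au_n$, so
$$\sum_n n\,c_k(n)e^{int}=\omega_k\big(e^{itM}[M,x_k]e^{-itM}\big).$$
By (1), this trigonometric polynomial has modulus at most $2$. Averaging its squared modulus over $[0,2\pi]$ gives $\|v_k\|_2^2\le4$.

By (a) and (b), $v_k\to0$ weakly in $\ell^2$. Since $w=(1/n)_{n\neq0}$ belongs to $\ell^2$,
$$\omega_k(x_k)=c_k(0)+\langle v_k,w\rangle\longrightarrow0.$$
This proves the claim.

Taking $\varphi_k=\varphi+(\psi-\varphi)/k$ gives $d_L(\psi,\varphi)/k\to0$, so $d_L$ is finite. It separates states because $\mathcal B$ is dense. The weak\* topology on $S(B)$ is compact and metrizable, and the claim says that the identity map from it to $(S(B),d_L)$ is continuous. This map is therefore a homeomorphism. ∎

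## 3. The spectral triples

This section is independent of Section 2 and does not assume that $L_A$ is a Lip-norm.

Let $l=(l_1,\dots,l_d):\Gamma\to\mathbb Z^d$ have finite fibres and vanish exactly at $e$. Assume that $h\mapsto l(gh)-l(h)$ is bounded for each $g$. On $H$, let $T_0$ act pointwise by $D_A$, and let $T_j$ be multiplication by $l_j$ for $1\le j\le d$. Choose anticommuting self-adjoint unitaries $\gamma_0,\dots,\gamma_d$ on $\mathbb C^r$, and define
$$D=\sum_{j=0}^d\gamma_j\otimes T_j\quad\text{on}\quad\mathbb C^r\otimes\bigcap_j\operatorname{dom}T_j,\qquad L(x)=\|[D,1\otimes x]\|.\tag{4}$$

This includes two constructions of [HSWZ]. Write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices.

- Taking $d=1$ and $(\gamma_0,\gamma_1)=(\sigma_1,\sigma_2)$ gives the even triple of [HSWZ, Theorem 2.7], graded by $\sigma_3$. Theorem 1 concerns the case $\Gamma=\mathbb Z$, $l=\mathrm{id}$.
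- The iterated triple of [HSWZ, Theorem 2.14] has the form (4) with $\Gamma=\mathbb Z^d$ and $l=\mathrm{id}$. The iteration alternates the steps $D\mapsto\sigma_1\otimes D+\sigma_2\otimes M$ and $D\mapsto D+\sigma_3\otimes M$, where $M$ multiplies by the new coordinate. Each step keeps the matrix coefficients anticommuting self-adjoint unitaries.

**Proposition 3.** *Under (E), $(\mathcal B,\mathbb C^r\otimes H,D)$ is a spectral triple, and*
$$\|[T_j,x]\|\le L(x),\qquad L_A(x(g))\le L(x),\qquad \|x(g)\|\le L(x)\ \text{ if } g\ne e.\tag{5}$$
*If $\ker L_A=\mathbb C1$, then $\ker L=\mathbb C1$. If $D_A$ is $p$-summable and $\sum_h(1+|l(h)|^2)^{-q/2}<\infty$, where $p,q>0$, then $D$ is $(p+q)$-summable.*

*Proof.* Diagonalize $D_A$, with eigenvalues $\mu_i$. Then $D$ is the direct sum over $(i,h)$ of the Hermitian matrices $\mu_i\gamma_0+\sum_{j\ge1}l_j(h)\gamma_j$, whose squares are the scalars $\mu_i^2+|l(h)|^2$. So $D$ is self-adjoint with compact resolvent. Summability follows from
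$$(1+\mu_i^2+|l(h)|^2)^{-(p+q)/2}\le(1+\mu_i^2)^{-p/2}(1+|l(h)|^2)^{-q/2}.$$

The finitely supported functions $\Gamma\to\mathbb C^r\otimes\operatorname{dom}D_A$ form a $\mathcal B$-invariant core for $D$. On this core, $[T_0,u_g]=0$, and $[T_0,a]$ is bounded by (E). For $j\ge1$ we have $[T_j,a]=0$, and $[T_j,u_g]$ is bounded by the assumption on $l$. By the Leibniz rule, every $x\in\mathcal B$ has bounded commutator with $D$ on the core. Since $D$ is closed, $x$ preserves $\operatorname{dom}D$.

For $C=[D,1\otimes x]$, anticommutation gives
$$(\gamma_j\otimes1)C+C(\gamma_j\otimes1)=2\,(1\otimes[T_j,x]).$$
This proves the first inequality in (5). The other two follow by taking $(e,g^{-1})$ entries, which are $[D_A,x(g)]$ for $j=0$ and $-l_j(g^{-1})x(g)$ for $j\ge1$. The statement about kernels follows from (5). ∎

## 4. Extensions

In the setting of Section 3, suppose that $L_A$ is a Lip-norm. With (5) in place of (2), the reduction to (3) and step (a) apply unchanged. So we have $L(x_k)\le1$ and
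$$c_k(g)=\omega_k(x_k(g)u_g)\to0\quad\text{for each } g\in\Gamma.\tag{6}$$
To prove that $L$ is a Lip-norm, it remains only to show that $\sum_g c_k(g)\to0$.

**Theorem 4** ([HSWZ, Theorem 2.14]). *If $\Gamma=\mathbb Z^d$ and $l=\mathrm{id}$, then $L$ is a Lip-norm.*

*Proof.* For $t\in(\mathbb R/2\pi\mathbb Z)^d$, put $U_t=\exp(i\sum_{j\ge1}t_jT_j)$ and
$$f_k(t)=\omega_k(U_tx_kU_t^*)=\sum_n c_k(n)e^{in\cdot t}.$$
The partial derivatives $i\omega_k(U_t[T_j,x_k]U_t^*)$ have modulus at most $2$, and the means $c_k(0)$ are bounded. By Arzelà–Ascoli, $(f_k)$ is relatively compact in the uniform norm. By (6), every limit point has vanishing Fourier coefficients, so it is zero. Thus $f_k\to0$ uniformly, and $\sum_n c_k(n)=f_k(0)\to0$. ∎

**Even triples on $A$** ([HSWZ, §2.4]). Let $\Gamma=\mathbb Z$, and suppose that the triple on $A$ is even, with grading $\chi$. Acting pointwise on $H$, the operator $\chi$ anticommutes with $T$ and commutes with $M$ and $B$. The odd Dirac operator is $D=T+\chi M$. It defines a spectral triple as in Proposition 3, using the eigenspaces of $D_A^2$.

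The odd and even parts of $[D,x]$ are $[T,x]$ and $\chi[M,x]$. So (1) holds, and Section 2 applies word for word.

**The full Lipschitz algebra** ([HSWZ, Remark 2.13]). In Theorem 1, suppose that $\mathcal A$ is the algebra $\mathcal C^1(A)$ of all elements that preserve $\operatorname{dom}D_A$ and have bounded commutator with $D_A$. Then $L$ is a Lip-norm on all of $\mathcal C^1(B)$.

To see this, let $x\in\mathcal C^1(B)$, and let $x(n)\in A$ be its $(0,-n)$ entry. The bounds (1) hold on $\mathcal D=\operatorname{dom}T\cap\operatorname{dom}M$, which $x$ preserves. Taking entries shows that $x(n)\in\mathcal C^1(A)$ and that (2) holds. Differentiating $\langle xU_t^*\xi,U_t^*\eta\rangle$ for $\xi,\eta\in\mathcal D$ shows that $t\mapsto U_txU_t^*$ is $L(x)$-Lipschitz in norm. For $\omega\in B^*$, the Fourier coefficients of $t\mapsto\omega(U_txU_t^*)$ are $\omega(x(n)u_n)$, by norm continuity in $x$. So the proof of Theorem 4 gives $\omega_k(x_k)=f_k(0)\to0$.

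**Amenable groups.** The same argument recovers [AKK, Theorem C] for the functions $l$ of Section 3; that paper also allows general matrix-valued length functions. For $f\in\mathbb C\Gamma\subset C_r^*(\Gamma)$, put $L_l(f)=\max_j\|[l_j,f]\|$, where $l_j$ acts on $\ell^2(\Gamma)$ by multiplication.

**Theorem 5.** *If $\Gamma$ is amenable and both $L_A$ and $L_l$ are Lip-norms, then $L$ is a Lip-norm.*

*Proof.* Put $f_k=\sum_g c_k(g)\lambda_g\in\mathbb C\Gamma$. We first show that $L_l(f_k)\le2$, by a slice argument of the kind used in [AKK] and [AK, §3]. Fix $j\ge1$. Then
$$[l_j,f_k]=(\omega_k\otimes\mathrm{id})(Y),\qquad Y=\sum_g x_k(g)u_g\otimes[l_j,\lambda_g].$$
On $\ell^2(\Gamma\times\Gamma,H_A)$, the operator $Y$ is block diagonal for the partition into the sets $\{(hs,h):h\in\Gamma\}$, $s\in\Gamma$. The $(h',h)$ entry of block $s$ is
$$\big(l_j(h')-l_j(h)\big)\,\alpha_{s^{-1}}\alpha_{h'^{-1}}\big(x_k(h'h^{-1})\big).$$
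This is $\alpha_{s^{-1}}$ applied to the $(h',h)$ entry of $[T_j,x_k]$. Automorphisms of $A$ act isometrically on finite matrices over $A$, so $\|Y\|=\|[T_j,x_k]\|\le1$. Slicing by a state is contractive, and hence $L_l(f_k)\le2$.

The canonical trace of $f_k$ is $c_k(e)$, which is bounded. By Lemma 2 applied to $L_l$, the sequence $(f_k)$ is relatively compact in $C_r^*(\Gamma)$. By (6), every limit point annihilates the separating vector $\delta_e$, so it is zero. Thus $\|f_k\|\to0$.

Since $\Gamma$ is amenable, the trivial representation extends to a character of $C_r^*(\Gamma)$. Therefore $|\sum_g c_k(g)|\le\|f_k\|\to0$. ∎
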